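\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{coralph}[theoremalph]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Aut}{Aut}

\title{Gluing equations and the Haagerup property\\ for polygonal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ashcroft proved that the automorphism group of an evenly $\pi$-separated CAT(0) polygonal complex has the Haagerup property. We remove the evenness, integrality and regularity hypotheses, keeping only the gluing equations. These equations cannot be removed: for every $\sigma$, some infinite hyperbolic group with Property (T) acts geometrically on a CAT(0) triangular complex whose links are edge $\sigma$-separated. In thickness three, however, no hypothesis on cutsets is needed. If the links of a simply-connected triangular complex have degree at most $3$ and girth at least $7$, then its automorphism group has the Haagerup property. The bound $7$ is optimal.
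\end{abstract}

\section{Introduction}

Let $X$ be a CAT(0) polygonal complex. Unless we say otherwise, $X$ is locally finite, and its faces are convex Euclidean or hyperbolic polygons of finitely many shapes. Thus $\Aut(X)$ is locally compact and acts properly on $X$. The \emph{link} $\Lk(x)$ of a point is its space of directions, a graph with the angular metric.

A large spectral gap in the links forces Property (T) on groups acting geometrically \cite{Gar,Zuk,BS}. Sparse cutsets in the links have the opposite effect. Following work on cubulation \cite{HW,Ash20}, Ashcroft proved that $\Aut(X)$ has the Haagerup property if $X$ is \emph{evenly $\pi$-separated} \cite[Theorem A]{Ash21}. This hypothesis, recalled in Section \ref{sec:links}, has three parts.
\begin{enumerate}[label=(\arabic*)]
\item All links have enough $\pi$-separated vertex cutsets, or else the faces are regular and all links have enough $\pi$-separated edge cutsets.
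\item The cutsets carry invariant positive integer weights that solve the \emph{gluing equations}.
\item The solution is \emph{even}: the sums appearing in the gluing equations agree at all the elements of any one cutset.
\end{enumerate}
Our aim is to find out which of the two systems of equations, (2) and (3), are really needed.

We first replace (1)--(3) by a weaker local condition, that of being \emph{fractionally $\pi$-separated}. It has no evenness requirement, and the weights are non-negative reals. Faces need not be regular, a cutset may contain both vertices and interior points of edges, and cutsets may be taken in the links of arbitrary points.

\begin{theoremalph}\label{A}
Let $X$ be a CAT(0) polygonal complex and $G\leq\Aut(X)$ a closed subgroup. If $X$ is $G$-fractionally $\pi$-separated, then $G$ has the Haagerup property.
\end{theoremalph}

\begin{coralph}\label{B}
Conditions (1) and (2) alone imply that $\Aut(X)$ has the Haagerup property.
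\end{coralph}

One would like to remove (2) as well, and so obtain a criterion that can be checked one link at a time, as \.Zuk's can. For edge cutsets this is plausible, since (1) already provides separating convex trees through every face. We show that it is impossible, however widely the cutsets are separated.

\begin{theoremalph}\label{C}
For every $\sigma\geq\pi$ there is a CAT(0) complex $X$ of unit equilateral triangles such that every vertex link is edge $\sigma$-separated, and an infinite hyperbolic group with Property (T) acts properly discontinuously and cocompactly on $X$. In particular, $\Aut(X)$ does not have the Haagerup property.
\end{theoremalph}

The application in \cite{Ash21} is to two of \'Swi\k{a}tkowski's trivalent triangular complexes \cite{Swi}, those whose link is the Foster graph $F090A$, of girth $10$. The cutsets were found by computer. By applying the construction behind Theorem \ref{A} to a different kind of wall, we show that only the girth matters.

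\begin{theoremalph}\label{D}
Let $X$ be a locally finite, simply-connected triangular complex whose vertex links have maximal degree at most $3$ and girth at least $7$. Then $\Aut(X)$ has the Haagerup property.
\end{theoremalph}

\begin{coralph}\label{E}
Suppose in addition that the links are $3$-regular. Then every group acting properly discontinuously and cocompactly on $X$ also acts properly discontinuously and cocompactly on a CAT(0) cube complex, and is virtually special.
\end{coralph}

The number $7$ is optimal: the building of $SL_3(\mathbb Q_2)$ has $3$-regular links of girth $6$, and this group has Property (T). Some bound on the degree is also necessary, by \cite{LMW}.

Corollary \ref{E} was known for particular links, such as the minimal generalized quadrangle, $F40A$ and the Gray graph \cite{Ash20}. It covers all $3$-fold generalized triangle groups whose links have girth at least $8$; Property (T) for $3$-fold generalized triangle groups was studied experimentally in \cite{CCKW}. Caprace and Thom ask whether the automorphism group of a building of minimal non-spherical type always has either Property (T) or the Haagerup property \cite{CT}. Theorem \ref{D} answers this for triangle buildings of thickness $3$ whose Coxeter labels are finite and at least $4$.

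\subsection{Structure of the paper}
Section \ref{sec:links} introduces our link condition and compares it with Ashcroft's. Section \ref{sec:measure} constructs a measure on trees assembled from weighted pieces; it does not rely on the measure of \cite{Ash21}. We prove Theorem \ref{A} in Section \ref{sec:A} and Theorem \ref{C} in Section \ref{sec:C}. Section \ref{sec:D} treats trivalent complexes.

\section{Conditions on links}\label{sec:links}

Fix a CAT(0) polygonal complex $X$ and a closed subgroup $G\leq\Aut(X)$. A \emph{chord} is a non-degenerate geodesic segment whose interior lies in one open cell. The \emph{sides} of a chord $e$ are the components of the complement of its two directions in $\Lk(x)$, where $x$ is any interior point of $e$. So a chord inside a face has two sides, while a chord inside an edge has one side for each face on that edge.

Let $\Delta$ be a $G$-invariant family of chords, only finitely many of which meet any compact set. Their endpoints are the \emph{vertices of $\Delta$}. We identify a chord ending at $v$ with its direction in $\Lk(v)$. A subset of a link is \emph{$\sigma$-separated} if its points are pairwise at distance at least $\sigma$.

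\begin{definition}[Signed cutsets]
A \emph{signed cutset} at a vertex $v$ of $\Delta$ is a triple $T=(v,C,s)$, where $C$ is a non-empty $\pi$-separated set of chords of $\Delta$ ending at $v$, and $s:\Lk(v)-C\to\{\pm1\}$ is locally constant. For $e\in C$, the function $s$ induces a function $s_e$ on the sides of $e$.

We say that $T$ \emph{crosses} a geodesic $\gamma$ if there is an interior point $x$ of $\gamma$, equal to $v$ or interior to a chord of $C$, at which both directions of $\gamma$ receive signs from $T$, and these signs are opposite.
\end{definition}

\begin{definition}[Fractionally $\pi$-separated]\label{def:frac}
The complex $X$ is \emph{$G$-fractionally $\pi$-separated} if, for some $\Delta$, there is a $G$-invariant function $\mu$ from signed cutsets to $[0,\infty)$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item (\emph{Gluing equations.}) For each chord $e=[v,w]$ of $\Delta$ and each assignment $\theta$ of signs to its sides,
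\[
\sum_{(v,C,s):\ e\in C,\ s_e=\theta}\mu(v,C,s)=\sum_{(w,C,s):\ e\in C,\ s_e=\theta}\mu(w,C,s).
\]
\item There are $R,c>0$ such that, for each geodesic $\gamma$ of length $R$, there is a vertex of $\Delta$ at which the signed cutsets crossing $\gamma$ have total weight at least $c$.
\end{enumerate}
\end{definition}

We now recall the hypotheses of \cite{Ash21}. A set of vertices or of edges in a graph is a \emph{cutset} if its removal disconnects the graph. Edges are identified with their midpoints. An edge cutset is \emph{proper} if it separates the two ends of each of its edges. Let $\Gamma$ be a finite connected metric graph with no vertex of degree $1$, and consider only $\sigma$-separated cutsets with at least two elements. Then $\Gamma$ is \emph{edge $\sigma$-separated} if its edges are covered by proper edge cutsets. It is \emph{vertex $\sigma$-separated} if vertex cutsets cover its vertices, separate any two neighbours of a vertex, and separate any two points at distance at least $\sigma$.

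Condition (1) of the introduction has two cases.
\begin{itemize}
\item All vertex links are vertex $\pi$-separated. Here $\Delta$ is the set of edges of $X$.
\item All faces are regular and all vertex links are edge $\pi$-separated. Here every edge is subdivided at its midpoint, and $\Delta$ consists of the chords joining antipodal vertices of the subdivided faces.
\end{itemize}
In condition (2), each cutset $C$ of the relevant kind at a vertex $v$ of $\Delta$ comes with some partitions $P$ of $\pi_0(\Lk(v)-C)$, which between them separate any two components. Each pair $(C,P)$ has a positive integer weight $\mu_0(C,P)$, invariant under $\Aut(X)$. For a chord $e=[v,w]$ and a partition $Q$ of its sides, let $M_v(e,Q)$ be the total weight of the pairs at $v$ for which $e\in C$ and $P$ induces $Q$. The requirement is that $M_v(e,Q)=M_w(e,Q)$. Condition (3) asks in addition that, for each $(C,P)$, the corresponding number $M_v(e,Q)$ be independent of $e\in C$.

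\begin{lemma}\label{lem:compare}
If (1) and (2) hold, then $X$ is $\Aut(X)$-fractionally $\pi$-separated.
\end{lemma}

\begin{proof}
Share the weight of each pair $(C,P)$ equally among the $2^{|P|}$ ways of assigning signs to the parts of $P$, and let $\mu$ be the sum of these contributions. The left side of the gluing equation for $(e,\theta)$ is then $\sum_Q2^{-|Q|}M_v(e,Q)$, summed over the partitions $Q$ on whose parts $\theta$ is constant. So i) holds. Moreover, if a cutset separates two points of a link, then the signed cutsets giving them opposite signs have total weight at least $1/2$.

Let $R$ be three times the largest diameter of a cell. We check ii) with $c=1/2$. Let $\gamma$ be a geodesic of length $R$.

In the vertex case, $\gamma$ passes through a vertex or crosses an open edge $e=[v,w]$ from one face into another. At a vertex its two directions are at distance at least $\pi$, so a cutset separates them. At $e$, the two faces determine two neighbours of $e$ in $\Lk(v)$. A cutset separating these neighbours contains $e$ and separates the two sides in question.

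In the edge case, the interior of $\gamma$ contains a whole edge or a segment $[p,q]$ crossing an open face from boundary to boundary. At the midpoint of an edge, the cutset consisting of all edges of the link separates the two directions of $\gamma$. For $[p,q]$, parametrize the boundary of the face so that its subdivided edges have equal length. The shorter open arc between $p$ and $q$ (either one, in case of a tie) contains a vertex $z$ of $X$, and the antipode of $z$ lies in the other open arc. The chord from $z$ therefore crosses $[p,q]$ inside the face. A proper cutset in $\Lk(z)$ containing this chord separates its two sides.
\end{proof}

\section{Measures on trees of tiles}\label{sec:measure}

We obtain the Haagerup property in the same way as for spaces with measured walls \cite{CMV}.

\begin{lemma}\label{lem:haag}
Let $X$ be a connected locally finite complex and $G\leq\Aut(X)$ a closed subgroup. Let $(\Omega,\nu)$ be a measure space, and let $s_\omega:X^{(0)}\to\mathbb R$ depend measurably on $\omega\in\Omega$. Suppose that
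\[
d_\nu(x,y)=\frac12\int_\Omega|s_\omega(x)-s_\omega(y)|\,d\nu(\omega)
\]
is finite, is $G$-invariant, and tends to infinity with $d(x,y)$. Then $G$ has the Haagerup property.
\end{lemma}

\begin{proof}
An $L^1$ pseudo-metric is conditionally negative definite. Vertex stabilizers are compact and open. So, for a vertex $o$, the function $g\mapsto d_\nu(o,go)$ is continuous, proper and conditionally negative definite. The existence of such a function is equivalent to the Haagerup property \cite[Theorem 2.1.1]{CCJJV}.
\end{proof}

\begin{definition}[Tile systems]
A \emph{tile system} consists of a countable set of \emph{ports}, with a fixed-point-free involution $p\mapsto\bar p$, and a countable set of \emph{tiles}. Each tile $T$ has a finite set of ports $\partial T$ and a weight $\mu(T)>0$. Put $M(p)=\sum_{T:\,p\in\partial T}\mu(T)$. The system is \emph{balanced} if $M(p)=M(\bar p)<\infty$ for all $p$.

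A \emph{patch} is a tree whose vertices are labelled by tiles. The half-edges at a vertex are labelled by distinct ports of its tile, and the two halves of an edge $e$ have labels of the form $p,\bar p$. In a balanced system we write $M(e)=M(p)$. An \emph{assembly} is a patch that uses every port at every vertex. Patches are considered up to label-preserving isomorphism.
\end{definition}

Let $\Omega$ be the set of assemblies. For a finite patch $F$, let $\Omega(F)$ be the set of assemblies containing $F$. We give $\Omega$ the $\sigma$-algebra generated by these sets. The formula below is the familiar one for Markov chains on trees (cf.\ \cite[Chapter 12]{Geo}).

\begin{lemma}\label{lem:measure}
Suppose that a tile system is balanced and that no assembly contains a tile twice. There is a unique measure $\nu$ on $\Omega$ such that, for each finite patch $F$,
\begin{equation}\label{eq:nu}
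\nu(\Omega(F))=\prod_{T\in V(F)}\mu(T)\Big/\prod_{e\in E(F)}M(e).
\end{equation}
It is invariant under every automorphism of the tile system.
\end{lemma}

\begin{proof}
Fix a tile $T$ and grow a random assembly from it. At each unused port $p$, independently attach a tile $T'$ with $\bar p\in\partial T'$, chosen with probability $\mu(T')/M(\bar p)$. Let $\nu_T$ be $\mu(T)$ times the resulting law on $\Omega(T)$. Since the system is balanced, $\nu_T$ satisfies \eqref{eq:nu} for every $F$ containing $T$.

For a finite patch $F$, the sets $\Omega(F')$ with $F'\supseteq F$, together with $\emptyset$, are closed under intersection and generate the $\sigma$-algebra of $\Omega(F)$. Hence $\nu_T$ and $\nu_{T'}$ agree on $\Omega(F)$ whenever $F$ contains both $T$ and $T'$. Now $\Omega(T)\cap\Omega(T')$ is the countable disjoint union of the sets $\Omega(F)$ with $F$ a path from $T$ to $T'$. So the measures $\nu_T$ agree on overlaps, and they define a measure on $\Omega=\bigcup_T\Omega(T)$. The same argument gives uniqueness, and uniqueness gives invariance.
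\end{proof}

\section{Hypergraphs and the Haagerup property}\label{sec:A}

Let $\Delta$ and $\mu$ be as in Definition \ref{def:frac}. Take as ports the triples $(e,v,\theta)$, where $v$ is an endpoint of the chord $e$ and $\theta$ assigns signs to its sides. The involution exchanges the endpoints. Take as tiles the signed cutsets of positive weight, with $\partial(v,C,s)=\{(e,v,s_e):e\in C\}$. The gluing equations say exactly that this system is balanced.

An assembly $\omega$ maps to $X$, each edge going to its chord. Following \cite{Ash20,Ash21}, we call the image $\Lambda_\omega$ a \emph{hypergraph}. The next lemma is a signed version of the separation results in those papers.

\begin{lemma}\label{lem:hyper}
The map is an embedding, and $\Lambda_\omega$ is closed and convex. There is a locally constant function $s_\omega:X-\Lambda_\omega\to\{\pm1\}$ that agrees near $\Lambda_\omega$ with the signs of the tiles.
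\end{lemma}

\begin{proof}
By $\pi$-separation, reduced paths in $\omega$ map to local geodesics, which are geodesics because $X$ is CAT(0). This gives injectivity and convexity. The image is closed because $\Delta$ is locally finite.

Subdivide $X$ so that $\Lambda_\omega$ is a subcomplex, and let $U$ be an open regular neighbourhood of it. The two tiles at the ends of a chord induce the same signs on its sides, so the signs define a locally constant function on $U-\Lambda_\omega$. Since $U$ is connected and $X$ is contractible, the Mayer--Vietoris sequence shows that $\pi_0(U-\Lambda_\omega)\to\pi_0(X-\Lambda_\omega)$ is a bijection. The function therefore extends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{lem:hyper}, an assembly has at most one tile at each vertex of $\Delta$. So Lemma \ref{lem:measure} provides a $G$-invariant measure $\nu$. Extend $s_\omega$ by zero on $\Lambda_\omega$.

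Suppose that $\omega$ has a tile at $v$, and let $x\in X$. Then $[v,x]\cap\Lambda_\omega$ is a segment $[v,z]$, and if $z\neq x$ then $s_\omega(x)$ is the sign of the direction of $[z,x]$ at $z$. Thus $s_\omega(x)$ is determined by which of the finitely many tiles with a chord meeting $[v,x]$ occur in $\omega$. This proves measurability.

If $s_\omega(x)\neq s_\omega(y)$, then $\Lambda_\omega$ meets $[x,y]$, so $\omega$ lies in one of finitely many sets $\Omega(T)$. Hence $d_\nu$ is finite. It is clearly $G$-invariant.

Finally, choose $\lfloor d(x,y)/R\rfloor$ subsegments of $[x,y]$ of length $R$ with disjoint interiors. For each of them, the assemblies containing a tile that crosses it have measure at least $c$. Indeed, $\nu(\Omega(T))=\mu(T)$, and different tiles at one vertex give disjoint sets. By convexity, the hypergraph of such an assembly meets $[x,y]$ only at the crossing point. So $s_\omega(x)=-s_\omega(y)\neq0$, and different subsegments give disjoint sets of assemblies. Therefore $d_\nu(x,y)\geq c\lfloor d(x,y)/R\rfloor$, and Lemma \ref{lem:haag} applies.
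\end{proof}

Together with Lemma \ref{lem:compare}, this proves Corollary \ref{B}.

\section{Separated links and Property (T)}\label{sec:C}

The links in Theorem \ref{C} have sparse cuts, and hence small eigenvalues, so \.Zuk's criterion is not available. We first prove a variant of it that tolerates small eigenvalues.

\subsection{A spectral criterion with marked corners}

\begin{definition}[Lopsided graphs]
Let $L$ be a finite $3D$-regular graph with a spanning $D$-regular subgraph of \emph{marked} edges. For a function $f$ on $V(L)$, let $\mathcal E(f)$ and $\mathcal E'(f)$ be the sums of $|f(x)-f(y)|^2$ over the marked and the unmarked edges $xy$, respectively. Let $A$ be the operator that averages over marked neighbours, and let $U(L)$ be the span of its eigenvectors with eigenvalue greater than $1/4$. We call $L$ \emph{lopsided} if $\mathcal E'(f)\leq\mathcal E(f)/8$ for all $f\in U(L)$.
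\end{definition}

\begin{lemma}\label{lem:T}
Let $G$ act properly discontinuously and cocompactly on a connected simplicial $2$-complex $X$, freely on edges and on triangles. Suppose that one corner of each triangle is marked, $G$-invariantly, so that every vertex link is a connected lopsided $3D$-regular graph. Then $G$ has Property (T).
\end{lemma}

\begin{proof}
By Shalom's theorem \cite[Theorem 6.1]{Sha}, a finitely generated group has Property (T) if each of its affine isometric actions on a Hilbert space $\mathcal H$ has almost fixed points. Fix such an action. Vertex stabilizers are finite, so there is an equivariant map $f:X^{(0)}\to\mathcal H$. Put $\alpha(v,w)=f(w)-f(v)$.

All cochains below take values in $\mathcal H$ and are equivariant for the linear part of the action. Their norms are $\ell^2$ norms over orbits of cells, and $\delta$ is the coboundary. We write $\sum^*_v$ for the sum over representatives of the vertex orbits, with weights $|G_v|^{-1}$.

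For an equivariant family $g=(g_v)$ with $g_v\in U(\Lk(v))\otimes\mathcal H$, define a $1$-cochain by $\Phi g(v,w)=g_v(w)-g_w(v)$. Let $\psi$ be the projection of $\alpha$ to the orthogonal complement of the image of $\Phi$, and put $\psi_v(w)=\psi(v,w)$. Since
\[
0=\langle\psi,\Phi g\rangle=\sum\nolimits^*_v\langle\psi_v,g_v\rangle
\]
for all $g$, each $\psi_v$ is orthogonal to $U(\Lk(v))\otimes\mathcal H$.

On a triangle $uab$ marked at $u$, the value of $\delta(\psi+\Phi g)$ is the sum of three terms:
\[
(\psi_u+g_u)(a)-(\psi_u+g_u)(b),\qquad \psi(a,b),\qquad [g_a(b)-g_a(u)]+[g_b(u)-g_b(a)].
\]
Put $E(g)=\sum^*_v\mathcal E(g_v)$, and sum the squared norm of each term over orbits of triangles. The first term gives
\[
\sum\nolimits^*_v\big(\mathcal E(\psi_v)+\mathcal E(g_v)\big)\geq\tfrac34D\sum\nolimits^*_v\|\psi_v\|^2+E(g)=\tfrac32D\|\psi\|^2+E(g)=:S.
\]
Each edge is opposite the marked corner in exactly $3D-2D=D$ triangles, so the second term gives $D\|\psi\|^2$. The third gives at most $2\sum^*_v\mathcal E'(g_v)\leq E(g)/4$. By the triangle and Cauchy--Schwarz inequalities,
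\[
\|\delta(\psi+\Phi g)\|\geq\sqrt S-\sqrt D\,\|\psi\|-\tfrac12\sqrt{E(g)}\geq\Big(1-\sqrt{\tfrac23+\tfrac14}\Big)\sqrt S.
\]

Choose $g^n$ with $\psi+\Phi g^n\to\alpha$. Since $\delta\alpha=0$, we obtain $\psi=0$ and $E(g^n)\to0$. The links are lopsided and connected, so $g^n_v-c_n(v)\to0$, where $c_n(v)$ is the mean of $g^n_v$. Thus $\alpha(v,w)=\lim_n(c_n(v)-c_n(w))$. The equivariant maps $f+c_n$ therefore have edge lengths tending to zero, and so the action has almost fixed points.
\end{proof}

\subsection{The base complex}
Fix an integer $k\geq\max(7,3\sigma/\pi)$, and put $D=10^{14}$. Until the end of the construction, graphs carry the combinatorial metric.

Let $s_1,\dots,s_D,t_1,\dots,t_D$ be independent uniform permutations of $\{1,\dots,n\}$. We use two facts about the limit $n\to\infty$.
\begin{itemize}
\item The norm of $\sum_js_j$ on functions of sum zero tends to $2\sqrt{D-1}$ in probability. This follows from strong asymptotic freeness \cite{BC} and the computation in the free group \cite{AO}.
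\item In the Schreier graph of all $2D$ permutations, the numbers of cycles of lengths $1,\dots,2k$ converge jointly to independent Poisson variables \cite{DJPP}.
\end{itemize}
So for every large $n$ we can fix permutations for which that norm is at most $10^{-3}D$ and the Schreier graph has girth at least $2k$.

Let $Y$ be the presentation complex of
\[
\langle x_1,\dots,x_n\mid x_ax_{s_j(a)}x_{t_j(a)}\quad(1\leq a\leq n,\ 1\leq j\leq D)\rangle,
\]
and mark the corner between the first two letters of each relator. The link $\Gamma$ of the vertex of $Y$ has $2n$ vertices. It is $3D$-regular and bipartite, the two classes being the initial and terminal ends of the generators. Its marked subgraph is $D$-regular. If $J$ denotes averaging over the opposite class, then
\begin{equation}\label{eq:exp}
\|A-J\|\leq10^{-3}.
\end{equation}
In particular, $\Gamma$ is connected.

The girth of $\Gamma$ is at least $k$. To see this, consider the graph that joins each relator to its three letters. A cycle of length $\ell$ in $\Gamma$ gives a closed non-backtracking path of length $2\ell$ in this graph. Contracting the forest of edges that correspond to first letters turns this graph into the Schreier graph, so $2\ell\geq2k$.

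\subsection{A lopsided cover with separated cutsets}
We create cutsets by passing to a cover with deck group a power of $\mathbb Z/2$, as in \cite{AGS}, and study its spectrum through signings, as in \cite{BL}. The point is to place each marked edge in many cutsets and each unmarked edge in only one.

\begin{lemma}\label{lem:cover}
For large $n$, the graph $\Gamma$ has a finite connected regular cover $L$ that is lopsided and edge $k$-separated.
\end{lemma}

\begin{proof}
Put $w=1001$, $K=(6D)^k$ and $m=DKw^3$. None of these depends on $n$.

\emph{Step 1: the cover.} Call two distinct edges of $\Gamma$ \emph{close} if their midpoints are at distance less than $k$. Colour the edges greedily with $K$ colours so that close edges have different colours, and list the edges colour by colour. In this order, give each edge $e$ a label $I(e)\subseteq\{1,\dots,m\}$, of size $w$ if $e$ is marked and of size $1$ otherwise. The label is chosen uniformly among the sets disjoint from the labels of earlier edges close to $e$.

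Let $\widehat\Gamma$ have vertex set $V(\Gamma)\times\mathbb F_2^m$, with an edge from $(x,z)$ to $(y,z+1_{I(e)})$ for each edge $e=xy$. Let $L$ be a component of $\widehat\Gamma$.

Let $C_i$ be the set of edges of $L$ along which the $i$th coordinate changes. These sets cover the edges of $L$, and each non-empty $C_i$ is a proper cutset. It has at least two edges, because all degrees in $L$ are even. It is $k$-separated, because close edges have disjoint labels and $\Gamma$ has girth at least $k$. Hence $L$ is edge $k$-separated. Eigenvectors on $L$ extend by zero, so it remains to show that $\widehat\Gamma$ is lopsided with positive probability.

\emph{Step 2: reduction to signings.} For $\chi\subseteq\{1,\dots,m\}$, put $\epsilon_e=(-1)^{|I(e)\cap\chi|}$. The spaces of functions $(x,z)\mapsto(-1)^{\sum_{i\in\chi}z_i}f(x)$, one for each $\chi$, decompose $\ell^2(\widehat\Gamma)$. They are mutually orthogonal for both $\mathcal E$ and $\mathcal E'$. On the space indexed by $\chi$, averaging over marked neighbours becomes
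\[
A_\chi f(x)=\frac1D\sum_{xy\text{ marked}}\epsilon_{xy}f(y).
\]
Let $R(f)$ and $R'(f)$ be the root mean squares of $f(x)-\epsilon_{xy}f(y)$ over the marked and the unmarked edges of $\Gamma$. There are twice as many unmarked edges as marked ones. So we need
\begin{equation}\label{eq:goal}
R'(f)\leq R(f)/4
\end{equation}
on the span $U_\chi$ of the eigenvectors of $A_\chi$ with eigenvalue greater than $1/4$.

All labels have odd size, so replacing $\chi$ by its complement reverses every sign. Negating $f$ on one class of the bipartition undoes this change. We may therefore assume that $\tau=|\chi|/m\leq1/2$. If $\chi$ is empty, then $U_\chi$ consists of the constants by \eqref{eq:exp}, and \eqref{eq:goal} holds. So let $\tau>0$. Since $m$ is fixed, it suffices to prove \eqref{eq:goal} for one such $\chi$ with probability tending to $1$.

\emph{Step 3: concentration.} From now on, norms and inner products refer to the uniform probability measure on $V(\Gamma)$. The labels have three properties.
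\begin{itemize}
\item By symmetry, each label is uniformly distributed among the sets of its size.
\item Conditioned on all earlier labels, its law is within $Kw^2/m\leq1/D$ of uniform in total variation.
\item It depends only on independent random choices made within distance $Kk$.
\end{itemize}
Let $p>0$ be the probability that a marked edge has $\epsilon_e=-1$, and put $\beta=1-2p$. For an unmarked edge this probability is $\tau$. Let $\phi(x)$ be the proportion of the marked edges at $x$ that are negative. Two given marked edges are both negative with probability at most $p(p+1/D)$, so $\mathbb E(\phi(x)-p)^2\leq2p/D$. By the third property, the averages below have variance $O(1/n)$. So with probability tending to $1$:
\begin{enumerate}[label=(\alph*)]
\item the proportion of negative edges is at least $p/2$ among marked edges, and at most $2\tau$ among unmarked edges;
\item $\|\phi-p\|^2\leq3p/D$.
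\end{enumerate}
We claim that, with probability tending to $1$, also
\begin{enumerate}[label=(\alph*),start=3]
\item $\|A_\chi-\beta J\|\leq1/8$.
\end{enumerate}
Put $B=A_\chi-\beta A$. For $f,g:V(\Gamma)\to\{\pm1\}$, the number $\langle f,Bg\rangle$ is an average of $Dn$ terms $b_e(\epsilon_e-\beta)$, with fixed coefficients $|b_e|\leq1$. The conditional mean of each term, given the earlier labels, is at most $2/D$ in absolute value. By Azuma's inequality,
\[
\mathbb P\big(|\langle f,Bg\rangle|>10^{-6}\big)\leq2\exp(-10^{-12}Dn/32)\leq2e^{-3n}.
\]
There are $16^n$ pairs $f,g$, and $16<e^3$. So with probability tending to $1$ we have $|\langle f,Bg\rangle|\leq10^{-6}\|f\|_\infty\|g\|_\infty$ for all real $f,g$.

Now let $f,g$ be unit vectors. Write $f=f_1+f_2$, where $f_2$ is the restriction of $f$ to $\{|f|>200\}$, so that $\|f_2\|_1\leq1/200$. Decompose $g$ likewise. Since $|B|\leq2A$ entrywise, \eqref{eq:exp} gives
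\[
|\langle f_2,Bg\rangle|\leq2\langle|f_2|,A|g|\rangle\leq2\big(2\|f_2\|_1\|g\|_1+10^{-3}\big)\leq0.022.
\]
The same bound holds for $\langle f_1,Bg_2\rangle$, and $|\langle f_1,Bg_1\rangle|\leq0.04$. Thus $\|B\|\leq0.084$, and (c) follows from \eqref{eq:exp}.

\emph{Step 4: comparison of $p$ and $\tau$.} Draw $w$ independent uniform elements of $\{1,\dots,m\}$. An odd number of them lie in $\chi$ with probability $p'=(1-(1-2\tau)^w)/2$. A repetition occurs with probability at most $w^2/m$. Given no repetition, the probability of an odd number is $p\leq w\tau$. Given a repetition it is also at most $w\tau$, since each draw is still uniform. Hence
\[
|p-p'|\leq\tau w^3/m\leq\tau/100,\qquad |\beta-(1-2\tau)^w|\leq1/100.
\]
In particular $\beta\geq-1/100$. If $\beta\leq1/8$, then $\|A_\chi\|\leq1/4$ by (c), so $U_\chi=0$ and we are done. Suppose that $\beta>1/8$. Then $e^{-2\tau w}\geq(1-2\tau)^w>e^{-3}$, so $2\tau w<3$. It follows that $p'\geq(1-e^{-2\tau w})/2\geq\tau w/4$, and hence $p\geq200\tau$.

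\emph{Step 5: the eigenvector.} The operator $J$ is non-positive on $1^\perp$, so (c) gives $\langle u,A_\chi u\rangle\leq\|u\|^2/8$ for $u\perp1$. Thus $U_\chi$, if non-zero, is spanned by a single eigenvector $f=1+u$ with $u\perp1$. As $A_\chi1=1-2\phi$,
\[
\tfrac14\|u\|^2\leq\langle u,A_\chi f\rangle\leq2\|u\|\,\|\phi-p\|+\tfrac18\|u\|^2.
\]
By (b), $\|u\|\leq16\sqrt{3p/D}\leq\sqrt p/100$. Both $R(u)$ and $R'(u)$ are at most $2\|u\|$. So (a) and Step 4 give
\[
R(f)\geq\sqrt{2p}-\sqrt p/50>\sqrt p,\qquad R'(f)\leq2\sqrt{2\tau}+\sqrt p/50\leq0.22\sqrt p.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Q$ be the deck group of $L\to\Gamma$. Form a complex of groups over $Y$ with $Q$ at the vertex and trivial groups elsewhere. Its twisting elements are indexed by the half-edges of $\Gamma$, and in dimension two they are subject to no condition. Choose them to define the cover $L$, so that the local development at the vertex has link $L$.

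Give the triangles the unit equilateral metric. Since $L$ has girth at least $7$, this complex of groups is non-positively curved. It is therefore developable, with CAT(0) universal development $X$ \cite[Theorem III.$\mathcal C$.4.17]{BH}. Its fundamental group $G$ acts on $X$ with quotient $Y$, with finite vertex stabilizers, and freely on edges and triangles. By uniqueness of geodesics, $X$ is simplicial. Every vertex link is a copy of $L$ with edges of length $\pi/3$, and so is edge $\sigma$-separated.

By Lemma \ref{lem:T}, $G$ has Property (T). It is infinite because $X$ has no free faces, so that geodesics extend. Using hyperbolic triangles with angles $2\pi/7$ makes $X$ a CAT($-1$) space, so $G$ is hyperbolic. Finally, $G$ is a discrete subgroup of $\Aut(X)$, which therefore does not have the Haagerup property.
\end{proof}

\section{Application to trivalent complexes}\label{sec:D}

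Let $X$ be as in Theorem \ref{D}. With the equilateral metric it is CAT(0), and hence simplicial. Attach a triangle with a new apex to each edge that lies in fewer than three triangles, and repeat indefinitely. The resulting countable complex is simply-connected, and its links are $3$-regular of girth at least $7$. The original $1$-skeleton embeds isometrically, and every automorphism extends.

We may thus assume that \emph{every edge lies in exactly three triangles}, at the cost of allowing infinite links. In this section $d$ is the combinatorial metric on $X^{(0)}$, and we identify the vertices of $\Lk(v)$ with the neighbours of $v$. We shall construct an invariant $L^1$ metric that is bi-Lipschitz equivalent to $d$. Its walls are tracks in the sense of Dunwoody \cite{Dun}. We do not ask them to be convex.

\subsection{Tiles and carriers}
A path $y_1y_2y_3y_4$ in $\Lk(v)$ has four extensions $y_0y_1\cdots y_5$. Arrange them in a $2\times2$ array according to $y_0$ and $y_5$. Call an extension \emph{bad} if it lies in a $7$-cycle. No row or column has two bad entries, as these would give a cycle of length at most $6$. If no entry is bad, give all four weight $1/2$. Otherwise the bad entries lie on one diagonal, and we give weight $0$ to that diagonal and weight $1$ to each entry of the other. Every row and column then has total weight $1$.

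A \emph{tile at $v$} is an unoriented path $y_0\cdots y_5$ in $\Lk(v)$ of positive weight. Its \emph{spine} is $y_1y_2y_3y_4$. For $1\leq j\leq4$, let $z_j$ be the neighbour of $y_j$ in $\Lk(v)$ that is not on the path.

A \emph{frame} $(a,b;c_1,c_2,c_3)$ is an oriented edge $ab$ with an ordering of the apices of its three triangles. Each frame has an \emph{inner} and an \emph{outer} port, exchanged by the involution. The tile above has four ports:
\begin{itemize}
\item the inner port of $(v,y_2;y_3,y_1,z_2)$;
\item the outer port of $(y_1,v;y_0,z_1,y_2)$;
\item the two ports obtained in the same way after reversing the path.
\end{itemize}
An inner port prescribes $y_1,y_2,y_3$. This leaves two spines, each with total weight $2$. An outer port prescribes $y_0,y_1,y_2$. This leaves four spines, each contributing one row, of weight $1$. So $M(p)=4$ for every port, and the system is balanced. It is invariant under $\Aut(X)$.

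Let $\omega$ be an assembly. Each vertex $T$ of $\omega$ has four neighbours $T_1,\dots,T_4$, whose tiles are at the vertices $y_1,\dots,y_4$ of its spine. The \emph{carrier} $N$ is the simplicial complex obtained from the tree $\omega$ by adding the triangles $TT_jT_{j+1}$, for all $T$ and $j=1,2,3$. We call the edges of $\omega$ \emph{crossed} and the new edges \emph{free}. There is a natural simplicial map $N\to X$. When working in links, we use the same name for a vertex of $N$ and for its image.

A crossed edge with frame $(a,b;c_1,c_2,c_3)$ lies in three triangles of $N$. Two come from its inner port and map to $abc_1$ and $abc_2$. One comes from its outer port and maps to $abc_3$. Hence the link of $T$ in $N$ maps isomorphically onto the tree $K_T\subseteq\Lk(v)$ formed by the nine edges that meet the spine. This tree has diameter $5$, so it is an induced subgraph.

The six leaves of $K_T$ correspond to the free edges at $T$. Give $y_0,y_5$ \emph{type} $0$, give $z_1,z_4$ type $1$, and give $z_2,z_3$ type $2$. From the description of the ports, an edge $T_2T_3$ has type $0$ at both ends, while an edge $T_1T_2$ has type $2$ at $T_1$ and type $1$ at $T_2$. We record three facts.
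\begin{enumerate}[label=(K\arabic*)]
\item The types of a free edge at its two ends are $0,0$ or $1,2$.
\item If two distinct vertices of $K_T$ have a common neighbour in $\Lk(v)-K_T$, then they are leaves, neither has type $2$, and they do not both have type $0$. Indeed, they must be at distance $5$ in $K_T$, and tiles are not bad.
\item The two leaves of type $2$ are not joined by a path of length $3$ with interior outside $K_T$, since their distance in $K_T$ is $3$.
\end{enumerate}

\subsection{Carriers are embedded}
Fix a vertex $o$ of $X$, and define the \emph{height} $h=d(o,\cdot)$ on vertices of $X$ and of $N$. An edge is \emph{level} if its ends have equal height. The complex $X$ is systolic, so the projection lemma \cite[Section 7]{JS} applies. In dimension two it says the following.
\begin{itemize}
\item A vertex $v\neq o$ has either one lower neighbour, or two that are adjacent in $\Lk(v)$.
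\item A level edge spans a triangle with a unique lower vertex, which we call its \emph{foot}.
\end{itemize}
Let $B(v)$ be the set of vertices of $\Lk(v)$ of height at most $h(v)$.

\begin{lemma}\label{lem:ball}
Suppose that a non-backtracking path of length $\ell\geq2$ in $\Lk(v)$ meets $B(v)$ exactly in its endpoints $u,u'$. Then $\ell\geq4$. If $\ell=4$, then $vu$ and $vu'$ are level and have different feet.
\end{lemma}

\begin{proof}
Each vertex of $B(v)$ is a lower neighbour of $v$ or is adjacent to one. So $u$ and $u'$ are joined within $B(v)$ by a path of length at most $3$, and of length at most $2$ unless both edges are level with different feet. Now use the girth.
\end{proof}

A vertex of $N$ is \emph{descending} if it has a lower neighbour in $N$. A \emph{ledge} is a non-backtracking path $c_1\cdots c_k$ of level edges in $N$, none of which lies in a triangle of $N$ with a lower vertex.

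\begin{lemma}\label{lem:ledge}
Let $c_1\cdots c_k$ be a ledge with $k\geq2$ and $c_1$ descending. Then $c_k$ is not descending, and $k\leq5$.
\end{lemma}

\begin{proof}
Let $q_i\in X$ be the foot of $c_ic_{i+1}$. The triangle $c_ic_{i+1}q_i$ does not come from a triangle of $N$ on this edge. So the edge is free, and $q_i$ lies in neither of the induced subgraphs $K_{c_i}$ and $K_{c_{i+1}}$. Let $q_0\in K_{c_1}$ be a lower neighbour of $c_1$. If $c_k$ is descending, let $q_k\in K_{c_k}$ be a lower neighbour of $c_k$.

When both are defined, $q_{i-1}$ and $q_i$ are equal or adjacent in $\Lk(c_i)$. Call $i$ a \emph{step} if they are adjacent. Thus $1$ is a step, and $k$ is a step exactly when $c_k$ is descending. Two consecutive indices $i,i+1$ cannot both be steps, for the path $q_{i-1}c_ic_{i+1}q_{i+1}$ in $\Lk(q_i)$ would contradict Lemma \ref{lem:ball}.

We show by induction that \emph{each odd $i<k$ is a step, and $c_ic_{i+1}$ does not have type $2$ at $c_i$}. For $i=1$, apply (K2) to $q_0$ and $c_2$, which have the common neighbour $q_1$.

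Suppose that the statement holds for $i$. Then $i+1$ is not a step. If $i+1=k$, this says that $c_k$ is not descending, and we stop. Otherwise $q_i=q_{i+1}$, so (K2) applies to $c_i$ and $c_{i+2}$ in $K_{c_{i+1}}$. The edge $c_ic_{i+1}$ then has type $2$ at neither end, so by (K1) it has type $0$ at both. By (K2), the edge $c_{i+1}c_{i+2}$ has type $1$ at $c_{i+1}$, and hence type $2$ at $c_{i+2}$. Using (K2) again, we see that $c_{i+1}$ is the only neighbour of $q_{i+1}$ in $K_{c_{i+2}}$.

If $i+2=k$, it follows that $c_k$ is not descending, and we stop. Otherwise it follows that $q_{i+2}\neq q_{i+1}$, so $i+2$ is a step. Applying (K3) to the path $c_{i+1}q_{i+1}q_{i+2}c_{i+3}$ shows that $c_{i+2}c_{i+3}$ does not have type $2$ at $c_{i+2}$. This completes the induction, and shows that $c_k$ is not descending.

Suppose that $k\geq6$. Then $1,3,5$ are steps, $q_1=q_2$, and $q_3=q_4$. Let $r,r',r''$ be the feet of the level edges $q_0q_1$, $q_1q_3$, $q_3q_5$. Apply Lemma \ref{lem:ball} to $q_0c_1c_2c_3q_3$ in $\Lk(q_1)$ and to $q_1c_3c_4c_5q_5$ in $\Lk(q_3)$. It gives $r\neq r'$ and $r'\neq r''$. Then $rq_1q_3r''$ is a path of length $3$ in $\Lk(r')$, contradicting the same lemma.
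\end{proof}

\begin{lemma}\label{lem:embed}
Let $N$ be the carrier of an assembly.
\begin{enumerate}[label=\roman*)]
\item If a vertex $T$ does not minimize $h$ on $N$, then a path of at most four level edges joins $T$ to a descending vertex.
\item The map $N\to X$ is an embedding, and $d_N\leq5d$ on vertices of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that any two vertices of the subcomplex $N_r$ spanned by $\{h\leq r\}$ are connected in $N_r$. Join them by a non-backtracking path in $N$, and suppose that its greatest height is $r'>r$. Whenever a level edge at height $r'$ lies in a triangle of $N$ with a lower vertex, divert the path through that vertex. Each maximal subpath at height $r'$ is now a ledge with both ends descending. By Lemma \ref{lem:ledge} it is a single vertex $c$. The two neighbours of $c$ on the path are equal or adjacent in $\Lk(c)$, and hence in $K_c$, so $c$ can be omitted. This lowers the greatest height, and we repeat.

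For i), put $r=h(T)$, take a shortest path in $N_r$ from $T$ to $N_{r-1}$, and delete its last vertex. In the remaining path only the final vertex is descending, so its reverse is a ledge beginning at a descending vertex. It has at most four edges by Lemma \ref{lem:ledge}.

For ii), let $o$ be the image of a vertex $S$ of $N$. Then $N_0$ is connected and has no edges, so $N_0=\{S\}$. This proves injectivity. By i), from any other vertex we can lower the height along a path of at most five edges.
\end{proof}

In particular no assembly repeats a tile, so Lemma \ref{lem:measure} gives an $\Aut(X)$-invariant measure $\nu$. Every triangle of $X$ has either zero or two edges crossed by a given assembly $\omega$. As $X$ is simply-connected, there is a function $s_\omega:X^{(0)}\to\{\pm1\}$ that changes sign exactly across the crossed edges. We normalize it to be $1$ at a fixed vertex. Its values are parities of numbers of crossed edges on fixed paths, so they are measurable in $\omega$.

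Now $d_\nu(x,y)$ is the measure of the set of assemblies separating $x$ from $y$, and so is invariant. An edge supports $12$ frames, each of which occurs with measure $4$. Hence $d_\nu\leq48d$.

\subsection{Separating the endpoints of a geodesic}

\begin{lemma}\label{lem:patch}
Let $ab$ be an edge of a combinatorial geodesic $\gamma$. There is a patch $F$, with at most $4^{10}$ vertices, such that every assembly containing $F$ crosses $ab$ and no other edge of $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ run from $x$ to $y$, with $a$ before $b$. Put $h=d(x,\cdot)$ and $h'=d(y,\cdot)$. Call a tile at $v$ \emph{$h$-rising} if $h>h(v)$ on its spine, and define \emph{$h'$-rising} likewise. An $h$-rising tile is never descending for $h$. By Lemma \ref{lem:ball}, for either height function:
\begin{itemize}
\item[$(*)$] A vertex of $\Lk(v)-B(v)$ has at most one neighbour in $B(v)$. So every non-backtracking path in $\Lk(v)-B(v)$ can be prolonged there.
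\end{itemize}

Among the three apices over $ab$, at most one has $h\leq h(a)$ and at most one has $h'\leq h'(b)$. None has both properties, since $\gamma$ is a geodesic. So there is a frame $(a,b;c_1,c_2,c_3)$ with $h(c_1),h(c_2)>h(a)$ and $h'(c_3)>h'(b)$. Every spine compatible with a port belongs to a tile with that port. By $(*)$, we can therefore put an $h$-rising tile $T_a$ on the inner port of this frame and an $h'$-rising tile $T_b$ on its outer port.

Grow $F$ outwards until it contains every position within distance $8$ of $T_a$ or $T_b$. Whenever the port allows it, choose an $h$-rising tile at even distance from $T_a$ and an $h'$-rising tile at odd distance. Let $\omega$ be an assembly containing $F$, rooted at $T_a$, and let $N$ be its carrier.

We claim that every vertex on an embedded path of at most four $h$-level edges from $T_a$ is $h$-rising. Suppose that $S$ is $h$-rising and that $ST$ is the next edge of the path. All crossed edges at $S$ lead upwards, so $ST$ is free, and the third vertex $P$ of its triangle in $N$ is higher than $T$. If $T$ were the parent of $P$, the path would already have visited $T$, since every free edge leaving the subtree below $P$ ends at $T$. So $P$ is the parent of $T$.

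In $\Lk(T)$, the vertex $P$ lies outside $B(T)$, and by $(*)$ its only neighbour in $B(T)$ is $S$. Since $S$ is a leaf of $K_T$, the part of the spine prescribed by the port towards $P$ avoids $B(T)$. By $(*)$, an $h$-rising tile was available at $T$. The distance from $T_a$ to $T$ in $\omega$ is even and at most $8$, so such a tile was chosen. This proves the claim.

By Lemma \ref{lem:embed} i), the vertex $T_a$ minimizes $h$ on $N$. Hence no vertex of $\gamma$ before $a$ lies in $N$. The same argument for $T_b$ and $h'$ shows that no vertex after $b$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
All tiles have weight at least $1/2$, and $M(p)=4$ for all ports. So by \eqref{eq:nu}, the patches of Lemma \ref{lem:patch} satisfy $\nu(\Omega(F))\geq c$ for an absolute constant $c>0$. The sets $\Omega(F)$ for the different edges of a geodesic are disjoint, and their members separate its endpoints. Therefore
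\[
c\,d(x,y)\leq d_\nu(x,y)\leq48\,d(x,y).
\]
Restrict $d_\nu$ to the original locally finite complex and apply Lemma \ref{lem:haag}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Let $G$ be such a group. It is hyperbolic, since $X$ has a CAT($-1$) metric. We first extend any finite patch $F$ to an assembly with cocompact stabilizer, by gluing finitely many copies of tiles in the manner of \cite{Ash20}.

Let $n$ be a large common multiple of the numbers $2|G_T|$. For each orbit of tiles $GT$, take a list of $n\mu(T)/|G_T|$ tiles from that orbit, with repetitions allowed, including those that occur in $F$. By double counting, the number of ports on the listed tiles that lie in an orbit $Gp$ is $nM(p)/|G_p|$. The orbit $G\bar p$ is different from $Gp$ and gives the same number. So the pairing of ports in $F$ extends to a pairing of all listed ports in which each inner port $p$ is paired with a port $p'\in G\bar p$.

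This defines a finite graph containing $F$. Label the oriented edge from $p$ to $p'$ by some $g\in G$ with $gp'=\bar p$, taking $g=1$ on $F$. In the universal cover of the component containing $F$, translate each tile by the product of the labels along the path from a base vertex over $F$. The result is an assembly containing $F$. Its deck transformations are realized by elements of $G$, so its stabilizer acts cocompactly on its carrier. By Lemma \ref{lem:embed} ii), the stabilizer of the associated wall is quasiconvex.

Up to the action of $G$, there are finitely many patches in Lemma \ref{lem:patch}. Extend one from each orbit as above, and take all translates of the resulting walls. This is a locally finite wallspace with finitely many orbits of walls and quasiconvex wall stabilizers. At least $d(x,y)$ walls separate any two vertices $x,y$. The action of $G$ on the dual CAT(0) cube complex is therefore proper \cite{HW} and cocompact \cite{Sag}. By Agol's theorem \cite{Agol}, $G$ is virtually special.
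\end{proof}

\end{document}
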